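\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Global Physics Revisited:\\ From Social Dimension to a Universal Law\\ for Site Percolation Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Galam's model a terrorist threat becomes global when its passive supporters percolate. The proposed remedy is to lower the dimension $d$ of a social space at fixed connectivity $q$. It rests on a fitted formula for the site percolation threshold. We replace the fit by a theorem valid for every finite translation invariant neighbourhood in dimension $d\ge2$. Take the line through a site which holds most of its neighbours. Let $m$ count the neighbours off that line, and let $\chi(p)$ be the mean cluster size along it. The threshold lies between the root $p_*$ of $m\chi(p)=1$ and $Cp_*$, where $C$ is an absolute constant. The dimension does not enter this law. It only limits how large the threshold can be. On lattices the largest value is $(2/q)[W(q/d)+O(1)]$, with $W$ the Lambert function. When flags with finitely many values are allowed, it is of order $(dq)^{-1/2}$.
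\end{abstract}

\noindent keywords: percolation threshold, universal formula, passive supporters, social space

\section{Stating the problem}

A clandestine group can act only where the surrounding population lets it pass. Galam turned this remark into a percolation model \cite{galam02,galam}. The group reaches a whole territory once the density of its passive supporters exceeds a threshold $p_c$. Since that density is hard to change, he and Mauger proposed to raise $p_c$ instead \cite{galam,hint}. Each independent claim of the group, or flag, counts as one dimension of a social space, and neutralising flags lowers the dimension.

The gain was read from the empirical formula \cite{gama}
\begin{equation}\label{gm}
p_c\approx1.2868\,[(d-1)(q-1)]^{-0.616}.
\end{equation}
At $q=16$, going from $d=10$ to $d=6$ was reported to move the threshold from $6\%$ to $10\%$. But Eq.~(\ref{gm}) was fitted to a few standard lattices, and the neighbourhood of a social space is unknown. The argument needs a law which holds for every neighbourhood. We prove such a law, accurate up to one absolute factor.

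Part two sets up the model and recalls earlier work. Part three shows why no formula in $d$ and $q$ can succeed. Part four states and proves the new law. Part five finds the largest threshold compatible with given $d$ and $q$. Part six returns to the flag strategy, and the last part discusses the scope of the results.

\section{The permeable social space}

Individuals sit on the sites of $\Gamma=\Z^d\times F$, where $d\ge2$ and $F$ is a finite abelian group. The factor $F$ allows for flags with finitely many values. When $F$ is trivial we speak of a \emph{lattice}. Two sites are neighbours if their difference lies in a finite set $S=-S$, which generates $\Gamma$ and does not contain $0$. The connectivity is $q=|S|\ge2d$. Nothing is assumed about the shape or the range of $S$. Each site is open, that is, a passive supporter, independently with probability $p$. Above the threshold $p_c$ there is an infinite open cluster.

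A \emph{line} is a subgroup $\Z v\times F$ with $v$ a primitive vector of $\Z^d$. The \emph{main line} $H$ is a line containing as many elements of $S$ as possible. After a change of basis $H=\Z e_1\times F$, and we write $x_1$ for the first coordinate of $x$. Since $S$ is symmetric and generates $\Gamma$,
\[
m:=|S\setminus H|\ge2(d-1).
\]
Let $\CC$ be the cluster of $0$ inside $H$, the site $0$ being counted as open. The ordinary mean cluster size on $H$ is $\chi(p)=p\,\EE_p|\CC|$. We set
\begin{equation}\label{star}
p_*=\sup\{p:\ m\chi(p)<1\},\qquad\text{so that }0<p_*\le1/m.
\end{equation}
Finding $p_*$ is a one-dimensional problem.

Numerical work soon showed that $d$ and $q$ do not fix the threshold exactly \cite{marck,malarz}. Power laws in other variables are still being fitted \cite{zhang}. Rigorous asymptotics exist for special families, such as hypercubic lattices of high dimension \cite{kesten} and long crosses \cite{bjr}. For \emph{bond} percolation, Hartarsky, Severo and Teixeira recently proved that the threshold is of order $1/q$ on all transitive graphs of superlinear growth \cite{hst}. That statement is false for sites. The general site results of \cite{ps,hst} keep $p_c$ uniformly away from $1$, but do not give its order. The closest precedent for Eq.~(\ref{star}) is the work of Sanchis and Silva on anisotropic nearest neighbour bond percolation \cite{ss}. They bound the critical transverse parameter from below by an inverse mean cluster size, and obtain a matching upper bound for coupled chains. What is new here is an upper bound for sites which is uniform over all neighbourhoods and dimensions.

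We use the Harris and BK inequalities, and the fact that the site thresholds of $\Z^2$, oriented or not, are below $1$ \cite{grimmett}. We also use the usual comparison principle \cite{gm}. Suppose that a cluster is grown by testing each site at most once, and that every test succeeds with conditional probability at least $\pi$. Then the result dominates a percolation cluster of density $\pi$.

\section{The no formula scenario}

Counting self-avoiding paths gives the classical bound $p_c\ge1/(q-1)$. At $q=16$ this is $6.67\%$, whereas Eq.~(\ref{gm}) gives $6.27\%$ at $d=10$. No network of connectivity $16$ has that threshold.

A second lower bound follows as in \cite{ss}. An open self-avoiding path with $k$ steps in $S\setminus H$ splits into $k+1$ disjoint open paths, each inside a coset of $H$. By the BK inequality the mean cluster size in $\Gamma$ is at most $\sum_{k\ge0}m^k\chi(p)^{k+1}$. Therefore
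\begin{equation}\label{low}
m\chi(p)<1\quad\Longrightarrow\quad p\le p_c .
\end{equation}
The same argument applies to any subgroup in place of $H$. We use it on two examples.

\medskip\noindent\emph{The clan.} Take $|F|=q-2d+1$ and $S=\{\pm e_1,\dots,\pm e_d\}\cup(F\setminus\{0\})$. For the subgroup $F$ the condition in (\ref{low}) reads $2dp\,[1+(q-2d)p]<1$. It holds at $p=\frac13(dq)^{-1/2}$, so
\begin{equation}\label{clan}
p_c\ge\tfrac13(dq)^{-1/2}.
\end{equation}

\noindent\emph{The rod.} On $\Z^d$ take $S=\{\pm e_1,\pm2e_1,\dots,\pm ne_1\}\cup\{\pm e_2,\dots,\pm e_d\}$, with $n=q/2-d+1$. On each side the cluster $\CC$ stops at the first run of $n$ closed sites. Hence
\begin{equation}\label{rodchi}
\chi(p)=p\,[2(1-p)^{-n}-1].
\end{equation}
Let $w=W(q/d)$, which means $we^w=q/d$. If $w>4$, put $p=2(w-4)/q$. Then $p\le1/2$ and $qp^2/2\le1$, so $(1-p)^{-n}\le e^{q(p+p^2)/2}\le e^{w-3}$. This gives $m\chi(p)\le8e^{-3}<1$, and
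\begin{equation}\label{rod}
p_c\ge\frac2q\,[W(q/d)-4].
\end{equation}
For $w\le4$ this bound is trivial.

\medskip
We shall see that every space with $m\ge q/2$ has a threshold of order $1/q$. Thresholds with the same $d$ and $q$ can therefore differ by an arbitrarily large factor, even among lattices.

\section{The main line of a social space}

The bound (\ref{low}) turns out to have the right order in all cases.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $d\ge2$, all $F$ and all $S$,
\[
p_*\le p_c\le C\,p_* .
\]
\end{theorem}

Only the upper bound remains to be proved. The difficulty is that $S$ may mix any number of length scales, so that there is no obvious block to renormalise. We let a random walk, the guide, select the block. We then show that open paths can follow the guide.

Let $K$ be a large absolute constant, a multiple of $4$, to be fixed at the end. There are two regimes.
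\begin{itemize}
\item In the \emph{first regime} $p_*\ge1/(16m)$. We put $r=K/m$.
\item In the \emph{second regime} $p_*<1/(16m)$. We put $p=2p_*$, $r=Kp$ and $V=1/(mp)$. Then $\EE_p|\CC|>V>8$.
\end{itemize}
In both regimes $r\le16Kp_*$, and we may assume $r\le1$. It suffices to find an infinite cluster at a density bounded by an absolute multiple of $r$.

\subsection{Clusters along the main line}

This subsection concerns the second regime. The first lemma is a site version of an argument of Vanneuville \cite{vann}.

\begin{lemma}\label{typ}
$\PP_{2p}(|\CC|\ge V/4)\ge1/4$.
\end{lemma}

\begin{proof}
Work at density $2p$. Colour each site green independently with probability $1/V$, and let $G$ be the event that $\CC$ has no green site. Suppose that $\PP(G)\ge1/2$.

Explore $\CC$ one site at a time, without looking at colours. Let $h$ be the history and $y$ the next site. If $y$ is open, then $\CC$ is the union of the cluster obtained with $y$ closed and the cluster grown from $y$ through untested sites. The latter has no green site with probability at least $\PP(G)$. The Harris inequality gives
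\[
\PP(G\mid h,\ y\text{ open})\ge\tfrac12\,\PP(G\mid h,\ y\text{ closed})\ge\tfrac12\,\PP(G\mid h).
\]
So $y$ is open with probability at least $p$ given $h$ and $G$. Conditionally on $G$, the cluster thus dominates the cluster at density $p$, and
\[
\EE_p|\CC|\le2\,\EE_{2p}\big[|\CC|e^{-|\CC|/V}\big]\le2V/e<V .
\]
This is a contradiction. Hence $1/2<\PP(G^c)\le1/4+\PP(|\CC|\ge V/4)$.
\end{proof}

Call $y$ \emph{accessible} from $x$ if they are joined by a path whose intermediate sites are open. Put $M=\lceil V/(512p)\rceil$ and $\varepsilon=4096/K$. Then
\begin{equation}\label{eps}
\frac1{rM}\le\varepsilon,\qquad\frac1{r^2M}\le\varepsilon m .
\end{equation}

\begin{lemma}\label{scale}
There is an integer $\ell\ge1$ with the following properties at density $r$. Write
\[
I=\{x\in H:|x_1|\le\ell-1\},\qquad J=\{x\in H:|x_1|\le5(\ell-1)\}.
\]
For each $x\in I$, with probability at least $1-\varepsilon$, at least $M$ sites of $I$ are accessible from $x$ within $J$. Moreover, one of the following holds.
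\begin{enumerate}
\item[(i)] $\ell=1$.
\item[(ii)] At least $m/8$ elements $s\in S\cap H$ have $|s_1|\ge\ell$.
\item[(iii)] For each $x\in I$ and each sign, with probability at least $1-\varepsilon$, some path in $J$ which is open except possibly at $x$ joins $x$ to $I\pm\ell e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Density $r$ dominates the union of $K/4$ independent configurations of density $4p$, and $(1-32^{-2})^{K/4}\le\varepsilon$. It is therefore enough to obtain probability $32^{-2}$ at density $4p$.

Work first at density $2p$. Let $\CC_k$ be defined like $\CC$, with paths confined to $|x_1|<k$. By Lemma~\ref{typ} there is a smallest $\ell\in\{1,2,4,\dots\}$ with $\PP(|\CC_\ell|\ge V/4)\ge1/8$.

Explore $\CC_\ell$. Every tested site is accessible from $0$ within $I$. If $|\CC_\ell|\ge V/4$, at least $V/8$ tests succeed. By Markov's inequality, this many successes occur among the first $\lfloor V/(256p)\rfloor$ tests with probability at most $1/16$. So more than $V/(256p)$ sites are accessible with probability at least $1/16$. By the symmetry $y\mapsto-y$, with probability at least $1/32$ there are $M$ of them with $y_1\le0$. The same holds with $y_1\ge0$. Translate by $x$, using the first event if $x_1\ge0$ and the second otherwise. The $M$ sites stay in $I$ and the paths stay in $J$. This proves the first claim.

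Now suppose that (i) and (ii) fail. With probability at least $1/8$ we have $|\CC_{\ell/2}|<V/4\le|\CC|$. In that event some $s\in S\cap H$ leads from $\CC_{\ell/2}$ to an open site $y$ with $|y_1|\ge\ell/2$. The states of such sites are independent of $\CC_{\ell/2}$. So the probability that $|\CC_{\ell/2}|<V/4$ and such a step exists with $|s_1|\ge\ell$ is at most
\[
\frac V4\cdot\frac m8\cdot2p=\frac1{16}.
\]
By symmetry, with probability at least $1/32$ an open path from $0$, confined to $|y_1|<2\ell$, advances the first coordinate by an amount in $[\ell/2,2\ell)$. Starting from $x\in I$, make such advances until the first coordinate is positive. At most two are needed, and we use an independent configuration of density $2p$ for each. The path ends in $I+\ell e_1$. It stays in $|y_1|<3\ell$, hence in $J$ because $\ell\ge2$. The other sign is symmetric.
\end{proof}

In the first regime we simply set $\ell=1$ and $I=J=\{0\}$.

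\subsection{The guide}

Call an element of $\Gamma$ positive if its last nonzero $\Z^d$ coordinate is positive. Choose a maximal family of disjoint pairs of positive elements of $S$, the two members of each pair lying on different lines. The unpaired positive elements lie on a single line. Every line misses at least $m/2$ positive elements of $S$. So the union $T$ of the pairs has at least $m/2$ elements.

We define a step law $\mu$. If $\ell=1$, it is uniform on $T$. If $\ell>1$, half of its mass is uniform on the positive elements of $S\setminus H$. In case (ii) the other half is uniform on $\{s\in S\cap H:s_1\ge\ell\}$. Otherwise (iii) holds, and the other half sits on $\ell e_1$; such a step is called a \emph{slide}. All other steps are \emph{jumps}. In every case,
\begin{equation}\label{mu}
\text{each jump has mass at most }8/m,\quad\text{each line has mass at most }1/2.
\end{equation}

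A \emph{cell} is a single site in the first regime. In the second it is the set of sites with given $\lfloor x_1/\ell\rfloor,x_2,\dots,x_d$. Order the cells lexicographically from the last coordinate to the first, breaking ties arbitrarily. Every step of $\mu$ leads to a strictly later cell.

Put $\Delta(x)=|I\cap(I+x)|/|I|$. Two sites of one cell differ by an element of $I$, and $\Delta\ge1/2$ on $I$. As $\Delta$ is positive definite, $\Delta(x)=\int\omega(x)\,d\lambda(\omega)$ for a probability measure $\lambda$ on the characters $\omega$ of $\Gamma$. Let
\[
\phi(\omega)=\sum_a\mu(a)\omega(a),\qquad b_0=\int|\phi|^2d\lambda .
\]
We have $b_0=1/|T|\le2/m$ in the first regime, and $0<b_0\le1$ in the second.

For $t\ge1$, a \emph{leg} is a walk with step law $\mu$ which stops after each step with probability $1/(t+1)$. A reverse leg uses the opposite steps. The displacement of a leg has Fourier transform
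\[
\psi_t=\frac{\phi}{1+t(1-\phi)},
\]
and its occupation measure, starting point excluded, has transform $(t+1)\psi_t$. Two independent legs $X,X'$ with arbitrary starting points thus satisfy
\begin{equation}\label{energy}
\EE\sum_{j,k\ge1}\Delta(X_j-X'_k)\le\mathcal E(t):=(t+1)^2\int|\psi_t|^2d\lambda .
\end{equation}
The same holds for two reverse legs. Let $Z_t$ be the total displacement of two legs and two reverse legs, all independent. Its transform is $|\psi_t|^4$.

The next lemma says that either legs meet rarely at all scales, or the walk can be steered in a plane at a scale where they still meet rarely. Measuring an element by how far it shifts a convolution is a device from the theory of approximate groups; see \cite{tao}. On $\R^2$ we use the maximum norm.

\begin{lemma}\label{steer}
Let $A=10^{20}$ and $\eta=10^{-37}$. One of the following holds.
\begin{enumerate}
\item[(a)] $\mathcal E(t)\le100Ab_0$ for all $t\in\{1,2,4,\dots\}$.
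\item[(b)] There are a $t$ with $\mathcal E(t)\le100Ab_0$ and a homomorphism $L:\Gamma\to\R^2$ such that $|L|\le1/100$ on $I$ and
\[
\PP\big(|L(Z_t)-v|\le1/6\big)\ge\eta\quad\text{for }v=(0,0),\ (\pm1,0),\ (0,\pm1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of scale.} Put $\rho=|1-\phi|$ and $b(\sigma)=\int_{\rho\le1/\sigma}|\phi|^2d\lambda$. The function $b$ is nonincreasing and at most $b_0$. Since $\mathrm{Re}(1-\phi)\ge0$, we have $|\psi_t|\le|\phi|\min(1,1/(t\rho))$. Suppose that $b(\sigma)\le Ab_0\sigma^{-5/2}$ at all powers of two $\sigma<t$. Then
\[
\mathcal E(t)\le4\int|\phi|^2\min(t,1/\rho)^2d\lambda=8\int_0^t\sigma b(\sigma)\,d\sigma
\le4b_0+16\cdot2^{5/2}Ab_0\le100Ab_0 .
\]
So if (a) fails, there is a smallest power of two $t$ with $b(t)>Ab_0t^{-5/2}$. It satisfies $\mathcal E(t)\le100Ab_0$ and $t>10^8$. Also $b(t/2^j)\le2^{5j/2}b(t)$ for all $j\ge0$.

Let
\[
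f(x)=\EE\,\Delta(x-Z_t)=\int\omega(x)|\psi_t|^4d\lambda\le f(0).
\]
Where $\rho\le1/t$ we have $|\psi_t|\ge|\phi|/2\ge1/4$, so $f(0)\ge b(t)/64$. Where $2^{j-1}<t\rho\le2^j$ with $j\ge1$, we have $\rho|\psi_t|^4\le8\cdot2^{-3j}|\phi|^2/t$. Summing over $j$,
\begin{equation}\label{key}
\int\rho\,|\psi_t|^4d\lambda\le\frac{b(t)}t\Big(1+8\sum_{j\ge1}2^{-j/2}\Big)\le\frac{1400}t\,f(0).
\end{equation}

\emph{Choice of plane.} Define
\[
\|x\|^2=\frac1{f(0)}\int|1-\omega(x)|^2|\psi_t|^4d\lambda=2-\frac{2f(x)}{f(0)} .
\]
Then $\|-x\|=\|x\|$ and $\|x+y\|\le\|x\|+\|y\|$. The set $Q=\{x:\|x\|\le1\}$ is finite because $f$ is summable. By (\ref{key}), $\sum_a\mu(a)\|a\|^2\le2800/t$. Hence the steps with $\|a\|\le1/100$ have mass greater than $1/2$. By (\ref{mu}) they do not lie on one line. If $\ell>1$, one of them is an $a\in H$ with $a_1\ge\ell$.

Choose a homomorphism $L:\Gamma\to\R^2$ for which $L(Q)$ spans the plane. Choose $g_1,g_2\in Q$ maximising $|\det(Lg_1,Lg_2)|$. After a linear change of coordinates, $Lg_1=(1,0)$ and $Lg_2=(0,1)$. Maximality gives $|L|\le1$ on $Q$. Thus $\|x\|\le1/k$ implies $|Lx|\le1/k$ for every integer $k\ge1$. Since $L$ vanishes on $F$, it vanishes on $I$ when $\ell=1$. When $\ell>1$, the step $a$ shows that $|L|\le1/100$ on $I$.

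\emph{Hitting the targets.} Let $\zeta$ be the difference of two uniform points of $I$, independent of each other and of the walk. Then $Z_t+\zeta$ has law $f/|I|$. We claim that
\begin{equation}\label{noise}
\PP(\|\zeta\|\le1/20)\ge1/3200 .
\end{equation}
In the first regime $\zeta=0$. In the second, $\Delta(x)=(1-|x_1|/(2\ell-1))_+$ on $H$. Its support $I+I$ is covered by two translates of $I$, and $\PP(Z_t\in y+I)\le2f(y)\le2f(0)$ for all $y$. So for $x\in H$,
\[
f(0)-f(x)\le\frac{|x_1|}{2\ell-1}\,\PP(Z_t\in I+I)\le\frac{4|x_1|}{2\ell-1}\,f(0).
\]
Thus $\|x\|\le1/20$ when $|x_1|\le(2\ell-1)/3200$. Cut the range of the first coordinate on $I$ into $3200$ equal intervals. Two independent uniform points fall in the same one with probability at least $1/3200$. This proves (\ref{noise}).

Take $\sigma=10^{-8}t$. We have $1-|\psi_\sigma|^4\le4|1-\psi_\sigma|\le4(\sigma+1)\rho$. By (\ref{key}), $\EE\|Z_\sigma\|^2\le11200(\sigma+1)/t<1/800$. Hence $Z_\sigma+\zeta$ lies in $Y=\{x:\|x\|\le1/10\}$ with probability at least $1/6400$. On the other hand $|\psi_\sigma|\le(t/\sigma)|\psi_t|$, so every atom of $Z_\sigma+\zeta$ is at most $10^{32}f(0)/|I|$. It follows that
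\[
|Y|\,f(0)/|I|\ge10^{-32}/6400 .
\]
For $g\in Q$ and $y\in Y$ we have $\|g+y\|\le1.1$, and so $f(g+y)\ge f(0)/3$. Therefore $\PP(Z_t+\zeta\in g+Y)\ge\eta$. In that event $|L(Z_t)-Lg|\le1/10+2/100<1/6$. Take $g=0,\pm g_1,\pm g_2$.
\end{proof}

\subsection{Following the guide}

A \emph{journey} of the guide consists of twelve successive legs, forming three independent copies of the walk which defines $Z_t$. To each of the twelve leg numbers and each cell $u$ we attach three independent configurations of density $r$ on $u+J$. Their open sites are the \emph{transit}, \emph{departure} and \emph{arrival marks} of $u$. A site belongs to $u+J$ for at most $11$ cells, so it takes part in at most $396$ configurations.

Consider a journey $z_0,\dots,z_N$ and a site $x\in z_0+I$. We say that the journey is \emph{followed} from $x$ if some path from $x$ meets every $z_k+I$, ends in $z_N+I$, and has all its sites except $x$ marked by cells which the journey visits.

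We use a weighted form of the second moment method for oriented paths, which goes back to Kesten \cite{cd}. B\"aumler applied that method to long range bonds in \cite{baumler}.

\begin{lemma}\label{follow}
Suppose that $\mathcal E(t)\le100Ab_0$. Let $\mathcal A$ be a set of journeys from $z_0$ of probability $\alpha>0$, and let $x\in z_0+I$. The probability that no journey of $\mathcal A$ is followed from $x$ is at most $C_1/(K\alpha^2)$, where $C_1$ is absolute and independent of $K$.
\end{lemma}

\begin{proof}
We may assume $K$ large. A traveller accompanies the guide and collects weights, using the marks of the current leg. Suppose that the guide steps from $z$ to $z+a$ while the traveller is at $x\in z+I$.
\begin{itemize}
\item In the first regime the traveller moves to $z+a$. The weight is $1/r$ if that site has an arrival mark, and $0$ otherwise.
\item For a jump in the second regime, let $D$ be the event that at least $M$ sites of $z+I$ are accessible from $x$ within $z+J$, using the transit marks of the cell of $z$. On $D$ the traveller picks one of these sites $y$ uniformly and moves to $y+a$. The weight is $\mathbf 1_D/(r^2\PP(D))$ if $y$ has a departure mark of the cell of $z$ and $y+a$ has an arrival mark of the cell of $z+a$. Otherwise it is $0$.
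\item For a slide, let $D$ be the event in Lemma~\ref{scale}(iii), translated by $z$, for the transit marks of the cell of $z$. The traveller moves to the end of such a path, chosen by a fixed rule. The weight is $\mathbf 1_D/\PP(D)$.
\end{itemize}
Here $\PP(D)\ge1-\varepsilon$ is computed with $x,z,a$ fixed. For a journey $\gamma$, let $\Phi_\gamma$ be the product of the weights, averaged over the traveller's choices. A leg never returns to a cell, so each configuration is used at most once and $\EE\Phi_\gamma=1$. If $\Phi_\gamma>0$, then $\gamma$ is followed.

\emph{Two fixed guides.} Fix two legs with the same leg number, and any starting sites for their travellers, who make independent choices. We show that the mean product of all their weights is at most $\prod_u(1+\xi_u)$, where $u$ runs over the cells common to the two legs. In the first regime this is immediate, with $\xi_u=1/r$ if both legs reach $u$ after their start, and $\xi_u=0$ otherwise. In the second regime we take
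\[
\xi_u=5\varepsilon\big(1+m\,\mathbf 1\{\text{both legs leave }u\text{ by the same jump}\}\big).
\]
Average first over the departure and arrival marks, which do not influence the travellers' choices. This leaves a factor $1/r$ for every such mark required by both travellers. Then treat the cells in the order of travel, moving each traveller when its cell is treated. The transit marks of that cell are fresh.

If a traveller moves alone, the factor $\mathbf 1_D/\PP(D)$ has mean one. It may jump into a cell which the other has already reached. It then requires the same arrival mark with probability at most $1/M$. By (\ref{eps}) this contributes at most $1+\varepsilon$, which we charge to that common cell.

If both move from one cell, the product of the two factors $\mathbf 1_D/\PP(D)$ has mean at most $1/(1-\varepsilon)$. For distinct jumps $a,a'$, the coincidences $y=y'$ and $y+a=y'+a'$ exclude each other, and each has conditional probability at most $1/M$. They contribute at most $1+2\varepsilon$. For equal jumps they are the same event, and contribute at most $1+1/(r^2M)\le1+\varepsilon m$. A slide requires no departure or arrival mark. For $\varepsilon\le1/10$, the factors charged to $u$ multiply to at most $1+\xi_u$.

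The bound does not depend on the travellers' starting sites, and different leg numbers use independent marks. So $\EE\,\Phi_\gamma\Phi_{\gamma'}\le\Pi(\gamma,\gamma')$, where $\Pi\ge1$ is the product of the twelve bounds.

\emph{Two random guides.} Now let the two legs be independent, with arbitrary starting points. In the first regime (\ref{energy}) gives $\EE\sum_u\xi_u\le\mathcal E(t)/r\le200A/K$. In the second, the mean number of common cells is at most $2+2\mathcal E(t)$. By (\ref{mu}) each contributes at most $45\varepsilon$ on average. In both regimes $\EE\sum_u\xi_u\le\delta$, where $\delta$ is an absolute multiple of $1/K$.

Once $\xi_u$ is determined, each leg has either stopped or continues as a fresh leg. So the later terms again have conditional mean sum at most $\delta$. As in Khas'minskii's lemma, the terms of degree $k$ in the expansion of $\prod_u(1+\xi_u)$ have total mean at most $\delta^k$. Hence $\EE\Pi\le(1-\delta)^{-12}$.

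The variable $\sum_{\gamma\in\mathcal A}\PP(\gamma)\Phi_\gamma$ has mean $\alpha$. Since $\Pi\ge1$, its variance is at most $\EE\Pi-1\le24\delta$. Chebyshev's inequality concludes.
\end{proof}

\subsection{From journeys to an infinite cluster}

Suppose first that Lemma~\ref{steer}(a) holds. Let $\mathcal A$ consist of the journeys from $0$ whose first leg has more than $t$ steps. Then $\alpha\ge1/e$. For $K$ large, one of them is followed from $0$ with probability at least $1/2$. A site lies in at most three of the sets $z_k+I$ along a leg, so the path has at least $t/3$ sites. Sites are marked independently, with probability at most $396r$. Letting $t\to\infty$ gives $p_c\le396r$.

Suppose now that (b) holds. For $v\in\Z^2$ put $B_v=\{z\in\Gamma:|Lz-v|\le1\}$. Let $v'$ be a nearest neighbour of $v$, and let $z\in B_{v'}$. Then $v-Lz$ is within $1/2$ of a sum of three of the vectors listed in (b). So a journey from $z$ ends in $B_v$ with probability at least $\eta^3$.

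We must keep journeys with different targets from overlapping too much. Let $\kappa_0$ be the law of the displacement of a journey. For $1\le i\le12$, let $\kappa_i$ be the law of the displacement still to come just after a step of leg $i$, before it is decided whether that leg stops. This law does not depend on the past. Define
\[
R_v=\Big\{z\in\Gamma:\ \max_{0\le i\le12}\kappa_i(B_v-z)\ge\eta^3/2\Big\}.
\]
Then $B_{v'}\subset R_v$. By the Markov property at the first exit, a journey leaves $R_v$ and still ends in $B_v$ with probability at most $\eta^3/2$. So the journeys from $z\in B_{v'}$ to $B_v$ within $R_v$ have probability at least $\eta^3/2$.

Give each $v$ its own independent marks, for the cells meeting $R_v$ only. If a site $x$ can receive one of them, then $|Lx-Lz|\le6/100$ for some $z\in R_v$. Hence, for some $i$,
\[
\kappa_i\{y:\ |L(x+y)-v|\le2\}\ge\eta^3/2 .
\]
For fixed $x$ and $i$, the left side has sum at most $25$ over $v$. So at most $650\eta^{-3}$ values of $v$ can mark $x$. Sites are therefore marked independently, with probability at most $396\cdot650\,\eta^{-3}r$.

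Finally we grow a cluster in $\Z^2$. Each accepted $v$ carries a guide position $z_v\in B_v$ and a site $x_v\in z_v+I$. The origin is accepted, with both equal to $0$. An untested neighbour $v$ of an accepted $v'$ is tested with its own marks. It is accepted if some journey from $z_{v'}$ to $B_v$ within $R_v$ is followed from $x_{v'}$. The ends of the journey and of the path are then recorded as $z_v$ and $x_v$.

By Lemma~\ref{follow} each test succeeds with conditional probability at least $1-4C_1/(K\eta^6)$. Fix $K$ so that this exceeds the site threshold of $\Z^2$. With positive probability infinitely many $v$ are accepted. The sites $x_v$ are joined by marked paths, and infinitely many of them are distinct because $|Lx_v-v|\le2$. This proves Theorem~\ref{main}. \hfill$\square$

\section{The role of dimension}

Dimension acts on the law only through the constraint $m\ge2(d-1)$. This gives the following bounds.

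\begin{corollary}
Every social space satisfies
\begin{equation}\label{cor1}
p_c\le\frac Cm,\qquad p_c\le C\sqrt{\frac2{mq}}\le\frac C{\sqrt{(d-1)(q-1)}} .
\end{equation}
Every lattice satisfies
\begin{equation}\label{cor2}
p_c\le\frac{4C}q\,\ln\frac{eq}m .
\end{equation}
\end{corollary}

\begin{proof}
The first bound follows from (\ref{star}). Next, $\chi(p)\ge p+(q-m)p^2$. At $p=\sqrt{2/(mq)}$ we have $mp\ge1$ if $m\ge q/2$, and $m(q-m)p^2\ge1$ otherwise. This gives (\ref{cor1}).

On a lattice, $S\cap H$ has $n=(q-m)/2$ positive elements. The \emph{forward cluster} of a site $y_0$ is the set $y_0<y_1<\cdots$ of sites reached from it by these steps through open sites. Reveal sites from left to right. When $y_j$ is found, the sites to its right are fresh. So $y_{j+1}$ fails to exist with conditional probability at most
\[
\beta=(1-p)^n .
\]
Hence $\chi(p)\ge p/\beta\ge pe^{np}$. If $m\le q/2$, this gives $p_*\le(4/q)\ln(eq/m)$. Otherwise $p_*\le2/q$.
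\end{proof}

By the clan (\ref{clan}), the last bound in (\ref{cor1}) has the right order for every $d\ge2$ and $q\ge2d$. So the variable $(d-1)(q-1)$ of Eq.~(\ref{gm}) has a precise meaning. It governs the largest possible threshold, with exponent $1/2$.

For lattices the largest threshold can be found with its exact leading constant. Let $P(d,q)$ be the supremum of $p_c$ over lattices of dimension $d$ and connectivity $q$.

\begin{theorem}\label{sharp}
There is an absolute constant $c$ such that, for all $d\ge2$ and all even $q\ge2d$,
\[
\frac2q\,[W(q/d)-4]\le P(d,q)\le\frac2q\,[W(q/d)+c].
\]
In particular $\frac q2P(d,q)=\ln(q/d)-\ln\ln(q/d)+O(1)$.
\end{theorem}

\begin{proof}
The lower bound is (\ref{rod}). For the upper bound put $w=W(q/d)$ and $p=2(w+c)/q$. We may assume $p<1$. By (\ref{cor1}) we may also assume $mp\le C$, and then $dp\le C$. Since $e^{-w}=wd/q\le dp$,
\[
\beta\le e^{-(q-m)p/2}\le dp\,e^{C/2-c}.
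\]
We give $\varepsilon,K,M,\ell$ new meanings. Take a small absolute $\varepsilon$, then a large absolute $K$, and put $M=\lceil K/(dp)\rceil$. For $c$ large enough,
\[
M\beta\le(K+C)e^{C/2-c}\le\varepsilon^2 .
\]
So a forward cluster contains $y_M$ with probability at least $1-\varepsilon^2$.

\emph{The case $d\ge3$.} Choose $s^{(2)},\dots,s^{(d)}\in S$ linearly independent modulo $H$. The cosets $H+\sum_iv_is^{(i)}$ form a copy of $\Z^{d-1}$. We test each at most once. An accepted coset carries $M$ sites connected to the origin. To test a neighbouring coset, translate these sites by the appropriate $\pm s^{(i)}$. Reveal the translates from left to right until an open one is found. Accept if its forward cluster has at least $M$ sites.

A test succeeds with conditional probability at least $(1-e^{-K/d})(1-\varepsilon^2)$. The nearest neighbour site threshold of $\Z^{d-1}$ is at most that of $\Z^2$. By (\ref{cor1}) it is also at most $C/(2d-4)$. Use the first bound for $d\le\sqrt K$ and the second for $d>\sqrt K$. For $\varepsilon$ small and $K$ large, the success probability exceeds the threshold for every $d\ge3$.

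\emph{The case $d=2$.} We first find a block length. Let $\tau$ be the length of the longest step in $S\cap H$. Let $u(k)$ be the probability that the forward cluster of $0$ has no site at or beyond $k$. If it has $M$ sites in $[0,\tau)$ and none further, their translates by $\tau$ are all closed. Hence
\[
u(\tau)\le\varepsilon^2+e^{-K/2}\le\varepsilon .
\]
Also $u(k)\to1$, because a run of $\tau$ closed sites stops the cluster. Let $\ell\ge\tau$ be the largest integer with $u(\ell)\le\varepsilon$. Let $\pi$ be the probability that $y_M$ exists and exceeds $\ell$. Restarting from $y_M$ gives
\[
u(\ell+1)\le\varepsilon^2+(1-\pi)\,u(\ell+1).
\]
As $u(\ell+1)>\varepsilon$, we get $\pi\le\varepsilon$. Thus a forward cluster advances by at least $\ell$ with probability at least $1-\varepsilon$. It has $M$ sites within distance $\ell$ of its start with probability at least $1-2\varepsilon$.

Fix $s\in S\setminus H$. For $i,j\ge0$, block $(i,j)$ consists of the sites
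\[
(5\ell i+2\ell j+k)\,e_1+js,\qquad0\le k<5\ell .
\]
Call $k$ the local coordinate. A tested block receives an entry site with $0\le k<3\ell$. It is accepted if the forward cluster of that site has $M$ sites with $3\ell\le k<5\ell$, and a site with $k\ge5\ell$. We reveal from left to right, and stop at the first cluster site with $k\ge5\ell$ or when the cluster is exhausted. Only sites with $k<6\ell$ are revealed.

Treat the blocks in order of increasing $i+j$, entering $(0,0)$ at the origin. If $(i-1,j)$ is accepted, its last revealed site is the entry of $(i,j)$. Otherwise, if $(i,j-1)$ is accepted, translate its $M$ sites by $s$. The translates have local coordinates in $[\ell,3\ell)$ and are unrevealed. The leftmost open one is the entry, and it exists with probability at least $1-\varepsilon$. If neither predecessor is accepted, the block is not tested.

In both cases the row is fresh to the right of the entry. By five restarts, the forward cluster reaches $5\ell$ with probability at least $1-5\varepsilon$. Its first site with $k\ge3\ell$ has $k<4\ell$. Restarting there gives the $M$ required sites, except with probability at most $2\varepsilon$. So each test succeeds with conditional probability at least $1-8\varepsilon$. For $\varepsilon$ small this exceeds the oriented site threshold of $\Z^2$. Hence $p_c\le p$.
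\end{proof}

At fixed $d$ and large $q$, Eq.~(\ref{gm}) therefore overestimates the threshold of \emph{every} lattice by a factor which tends to infinity.

\section{Hints for raising the threshold}

Lowering the dimension at fixed connectivity need not change the order of the threshold. To see this, map $\Gamma$ onto $\Z^2\times F$ by keeping $e_1$, $e_2$ and $F$, and sending $e_3,\dots,e_d$ to integer vectors of the plane. For generic vectors, that is, outside the zero set of a nonzero polynomial, distinct elements of $S$ stay distinct and independent pairs stay independent. Then $q$, $m$ and $\chi$ are unchanged. By Theorem~\ref{main} the threshold changes by at most the factor $C$, however many dimensions have been removed.

A large gain requires almost all contacts to be confined to one line. By (\ref{cor1}), reaching $p_c\ge\Lambda/q$ forces $m/q\le2C^2/\Lambda^2$. On a lattice, (\ref{cor2}) forces $m/q\le e^{1-\Lambda/(4C)}$. Within the model, neutralising a flag thus matters through the cross contacts it removes. The clan shows that the largest thresholds arise when most contacts stay inside small closed groups.

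These are statements about orders of magnitude. The constant $C$ given by the proof is enormous, and the theorem neither confirms nor excludes a moderate gain at $q=16$. In known cases the true ratio $p_c/p_*$ is small. On the square lattice, Eq.~(\ref{rodchi}) gives $p_*=(\sqrt{17}-3)/4\approx0.28$, against the accepted $p_c\approx0.59$. For a planar cross with arms of length $n$, it gives $np_*\to0.296$, the root of $2x(2e^x-1)=1$. The exact limit of $np_c$ is $\ln(3/2)\approx0.405$ \cite{bjr}.

\section{From passive supporters to other percolating systems}

Nothing in the proofs depends on the social reading of the model, and they say nothing about how well it describes a real population. The results apply to site percolation on every Bravais lattice with any finite neighbourhood.

In particular, suppose that the neighbourhood has the point symmetry of the square, triangular, cubic or hypercubic lattice. Some symmetry then moves the main line to another line with as many neighbours, so $m\ge q/2$ and
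\[
\frac1{q-1}\le p_c\le\frac{2C}q .
\]
This covers arbitrary unions of coordination shells on these lattices, compact or not, such as those simulated in \cite{malarz,zhang}. A power law in $q$ fitted to such data can persist at large $q$ only with exponent one.

The best value of $C$ remains open. So does the form of the law on general transitive networks, where a line has no obvious counterpart.

\end{document}
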